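\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\B}{\mathbf{B}X}
\newcommand{\CB}{\mathbf{CB}X}
\newcommand{\LB}{\mathbf{LB}X}
\newcommand{\K}{\mathcal{K}_0(X)}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Max}{Max}

\title{Formal Ball Models of Hyperspaces of Quasi-metric Spaces:\\
a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper, a theorem of Ali-Akbari and Pourmahdian is
re-examined. It states that the $\omega$-Plotkin domain $\CB$ of formal balls
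is a (quantitative) $\omega$-computational model for the hyperspace $\K$ of a
sequentially Yoneda-complete $T_1$ quasi-metric space. One clause, that every
maximal element of $\CB$ comes from a compact set, is shown to be false, even
for the countably infinite discrete metric space. All the other clauses are
given short, self-contained proofs, most of them with no completeness
assumption.

Next, the false clause is repaired. For Smyth-complete $X$, the same proofs
show that a subposet $\LB$ of $\CB$ is a quantitative computational model for
$\K$. Yoneda-completeness is not enough here, since the hyperspace of the
Sorgenfrey line has no computational model at all.
\end{abstract}

\section*{Introduction}

In this paper, we return to the problem of finding a domain theoretic model for
the hyperspace $\K$ of nonempty compact subsets of a quasi-metric space
$(X,d)$. For metric spaces, Edalat and Heckmann \cite{EH} represented compact
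sets in the Plotkin powerdomain of the poset $\B$ of formal balls. Martin
\cite{Mar} realized the Vietoris hyperspace as the kernel of a measurement on a
Plotkin powerdomain, and Liang and Kou \cite{LK} studied when the maximal
elements of such a powerdomain all come from compact sets.

Ali-Akbari and Pourmahdian \cite{AP} took up the non-symmetric case. They
introduced the $\omega$-Plotkin domain $\CB$, a map $\phi:\K\to\CB$ and a
distance $D$ on $\CB$. For a sequentially Yoneda-complete $T_1$ space, their
main results \cite[Theorems 3.11 and 4.13]{AP} consist of the following four
assertions.
\begin{enumerate}[(a)]
\item $\CB$ is a continuous $\omega$-dcpo, and $\phi$ is an embedding of the
Vietoris topology into the Scott topology. The same holds for the Hausdorff
topology if all compact sets are $d^{-1}$-precompact.
\item $D$ is an algebraic sequentially Yoneda-complete quasi-metric which
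induces the order of $\CB$, and $\phi$ is an isometry.
\item $\phi$ sends maximal elements to maximal elements.
\item Every maximal element of $\CB$ is the image of a maximal element of $\K$.
\end{enumerate}
They deduce that $\K$ also has a model which is a dcpo \cite[Theorem 3.12]{AP}.

These theorems cannot be proved as stated, because \emph{assertion {\rm(d)} and
the deduction are false}. For $\mathbb N$ with the discrete metric, the sets
\[
\{(0,1+\tfrac1n)\}\cup\{(k,\tfrac1n):k\le n\}
\]
represent a maximal element outside the image of $\phi$
(Example~\ref{discrete}). For the Sorgenfrey line, no continuous dcpo models
the hyperspace (Example~\ref{sorgenfrey}). There are two gaps behind this. The
proof of \cite[Lemma 3.7]{AP} applies a lemma about elements of radius zero to
an arbitrary maximal element. It also relies on the sobriety of $\B$ in the
pseudoScott topology, a property that characterizes Smyth-completeness rather
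than Yoneda-completeness (see \cite[Section 1]{GN}). We know of no earlier
correction, and of no other proof of (a)--(c).

We prove (a) and (b) for every $T_1$ quasi-metric space, and (c) under the
original hypothesis. In place of (d), we show that the image of $\phi$ is the
set of elements of radius zero exactly when $X$ is Smyth-complete. In that
case, the subposet $\LB$ generated by finite sets of balls \emph{of equal
radius} satisfies all of (a)--(d) and is a dcpo (Theorem~\ref{main}).

The proofs are short because we treat the elements of $\CB$ as ideals. Then
$\phi(K)=\{F:F\prec K\}$, and the condition $F\prec K$ says just that $K$ lies
in a basic Vietoris open set. This gives (a) in section 3, with no comparison
of representations. In section 4, a small increase of the radii turns a Cauchy
sequence of ideals into an ascending one, whose union is the limit. This gives
(b), and replaces both the double sequence construction of \cite{AP} and its
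appeal to the theory of Yoneda completions. Section 5 treats maximal elements
by one compactness argument on a space of paths. No result of \cite{AP} is
used.

Several ingredients are borrowed. The standard representations and the
distance $D$ are from \cite{AP}, and the quasi-metric $q$ is due to Romaguera
and Valero \cite{RV}. Trading Cauchy sequences for chains of formal balls is
the basic device of \cite{EH}. Describing a set by the paths of a finitely
branching tree goes back to Plotkin \cite{Plo}, and paths also occur in
\cite[Proposition 3.6]{AP}. Sets of balls of equal radius are the formal balls
of the space of finite subsets of $X$, whose completions were studied by
Bonsangue, van Breugel and Rutten \cite{BBR} and by Vickers \cite{Vic}. The
result closest to Theorem~\ref{main} is Goubault-Larrecq's
\cite[Theorem 15.11 and Proposition 15.15]{GL}: the quasi-lenses of an
algebraic Yoneda-complete space form an algebraic Yoneda-complete space, whose
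associated Scott topology is the Vietoris topology. We therefore claim no
priority for the mere existence of a model in the Smyth-complete case.

\section{Preliminaries}

We use the basic language of domain theory \cite{AJ}. An \emph{$\omega$-dcpo}
is a poset in which ascending sequences have suprema. In an $\omega$-dcpo, the
way-below relation, continuity and the Scott topology are understood with
ascending sequences in place of directed sets. This gives the relation $\ll$
and the topology with which \cite{AP} works; see Proposition~\ref{scott}. For
dcpos these words have their usual meaning.

A \emph{quasi-metric} is a map $d:X\times X\to[0,\infty)$ which satisfies the
triangle inequality and for which $d(x,y)=d(y,x)=0$ is equivalent to $x=y$. We
write $d^{-1}(x,y)=d(y,x)$ and $d^*=\max\{d,d^{-1}\}$. The topology of $X$ is
generated by the balls $N_r(x)=\{y:d(x,y)<r\}$. Throughout, $(X,d)$ is $T_1$,
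which means that $d(x,y)=0$ implies $x=y$.

A sequence is \emph{Cauchy} if, for each $\e>0$, we have $d(x_n,x_m)<\e$ for
all sufficiently large $n$ and all $m\ge n$. A point $x$ is its \emph{Yoneda
limit} if $d(x,y)=\limsup_n d(x_n,y)$ for all $y$. Such a point is unique and
satisfies $d(x_n,x)\to0$. A space is \emph{sequentially Yoneda-complete} if all
Cauchy sequences have Yoneda limits, and \emph{Smyth-complete} if they all
converge for $d^*$. A point $e$ is \emph{finite} if
$d(e,x)=\liminf_n d(e,x_n)$ whenever $x$ is the Yoneda limit of a Cauchy
sequence $(x_n)$. A space is \emph{algebraic} if every point is the Yoneda
limit of a Cauchy sequence of finite points.

The \emph{Vietoris topology} $\tau_V$ on $\K$ is generated by the sets
$\Box U=\{K:K\subseteq U\}$ and $\Diamond U=\{K:K\cap U\ne\emptyset\}$, with
$U$ open. The \emph{Hausdorff quasi-metric} is
\[
H_d(K,L)=\max\Big\{\sup_{x\in K}d(x,L),\ \sup_{y\in L}d(K,y)\Big\}.
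\]
In \cite{AP}, $d$ is assumed bounded. Our proofs also cover unbounded $d$,
provided that $H_d$ and $D$ may take the value $\infty$. A set $K$ is
\emph{$d^{-1}$-precompact} if for each $\e>0$ it has a finite subset $E$ with
$d(x,E)<\e$ for all $x\in K$.

\begin{defi}[\cite{AP}]
Let $P$ be a continuous ($\omega$-)dcpo, $Y$ a $T_0$ space with its
specialization order, and $\phi:Y\to P$ a map with $\phi(\Max Y)=\Max P$.
\begin{enumerate}[(1)]
\item $(P,\phi)$ is an \emph{($\omega$-)computational model} for $Y$ if $\phi$
is an embedding for the Scott topology of $P$.
\item If $Y$ is quasi-metric, $(P,D,\phi)$ is a \emph{quantitative
($\omega$-)computational model} for $Y$ if $D$ is an algebraic sequentially
Yoneda-complete quasi-metric on $P$, the order of $P$ is given by $D(p,p')=0$,
and $\phi$ is an isometry.
\end{enumerate}
\end{defi}

The following is a form of the known point symmetry of compact $T_1$
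quasi-metric spaces.

\begin{lem}\label{sym}
Let $K$ be compact, $a_n\in K$ and $x\in X$. If $d(a_n,x)\to0$, then $x\in K$
and $d(x,a_n)\to0$.
\end{lem}
\begin{proof}
Since $K$ is compact and first countable, each subsequence has a further
subsequence converging to some $y\in K$. Along it,
$d(y,x)\le d(y,a_n)+d(a_n,x)\to0$. Hence $y=x$.
\end{proof}

\section{Formal balls and the $\omega$-Plotkin domain}

The set of \emph{formal balls} is $\B=X\times[0,\infty)$, and
$(x,r)\prec(y,s)$ means $d(x,y)<r-s$. We identify $x\in X$ with $(x,0)$. For
$S,T\subseteq\B$, write $S\prec_L T$ if each member of $S$ is $\prec$ some
member of $T$, and $S\prec_U T$ if each member of $T$ is $\succ$ some member of
$S$. The \emph{Egli--Milner relation} $S\prec T$ is the conjunction of the two.
It is transitive.

For $\e\ge0$, put $S+\e=\{(x,r+\e):(x,r)\in S\}$. Then $S\prec T$ is equivalent
to $S+\e\prec T+\e$. The letters $F,G$ denote nonempty finite subsets of $\B$.
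If $F\prec G$, then $F\prec G+\e$ for all small $\e$. We call $F$ \emph{level}
if all its radii are equal, that is, if $F=A+r$ for a finite $A\subseteq X$.

\begin{defi}
A \emph{chain} is a sequence $F_1\prec F_2\prec\cdots$. It \emph{represents}
the \emph{ideal}
\[
\I=\{F:F\prec F_n\text{ for some }n\}.
\]
The \emph{$\omega$-Plotkin domain} $\CB$ is the set of these ideals, ordered by
inclusion. The ideals represented by chains of level sets form the subposet
$\LB$.
\end{defi}

If $(F_n)$ and $(G_m)$ represent $\I$ and $\J$, then $\I\subseteq\J$ holds
exactly when every $F_n$ is $\prec$ some $G_m$. So $\CB$ is the chain
completion considered in \cite{AP}. The \emph{radius} of $\I$ is the limit of
the largest radius in $F_n$. It does not depend on the representation, and it
does not increase when $\I$ grows. Let $\I+\e$ be the ideal represented by
$(F_n+\e)$. Then
\[
\I\subseteq\J\iff\I+\e\subseteq\J+\e,\qquad\text{and}\qquad
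\I=\bigcup_{\e>0}(\I+\e).
\]
The ideal $\widehat F=\{G:G\prec F\}$ is represented by $(F+\frac1n)_n$.

\emph{From now on, $P$ denotes either $\CB$ or $\LB$.} In the second case only
level representations are used. Thus $\I+\e$ and $\widehat{F_n}$ belong to $P$
whenever $(F_n)$ represents $\I\in P$.

\begin{prop}\label{scott}
$P$ is a continuous $\omega$-dcpo, and suprema of ascending sequences are
unions. The sets $\U_F=\{\I\in P:F\in\I\}$ form a base of its Scott topology.
\end{prop}
\begin{proof}
Let $\I_1\subseteq\I_2\subseteq\cdots$, with $\I_k$ represented by $(F^k_n)_n$.
Choose recursively a term $G_k$ of the $k$th chain which is $\succ G_{k-1}$ and
$\succ F^i_j$ for all $i,j\le k$. Then $(G_k)$ represents $\bigcup_k\I_k$, so
this union is the supremum. It follows that $\U_F$ is Scott open.

If $(F_n)$ represents $\J$, then $\J$ is the union of the ascending sequence
$(\widehat{F_n})$. Hence $\I\ll\J$ if and only if $\I\subseteq\widehat{F_n}$
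for some $n$, which is the formula for $\ll$ in \cite{AP}, and $P$ is
continuous. A Scott open set containing $\J$ contains some $\widehat{F_n}$, and
therefore contains the neighbourhood $\U_{F_n}$ of $\J$.
\end{proof}

\section{Embedding the hyperspace into $\CB$}

\begin{defi}
For $K\in\K$, put $\phi(K)=\{F:F\prec K\}$. By compactness, there are finite
sets $A_1\subseteq A_2\subseteq\cdots\subseteq K$ with $d(A_n,x)<\frac1{2n^2}$
for all $x\in K$. The sequence $F_n=A_n+\frac1n$ is called a \emph{standard
representation} of $K$.
\end{defi}

Since $\frac1{2n^2}\le\frac1n-\frac1{n+1}$, this sequence is a chain, and
$F_n\prec K+\frac1{2n}\prec K$. The next lemma shows that $\phi$ is the map of
\cite{AP}.

\begin{lem}\label{standard}
The set $A=\bigcup_nA_n$ is $d^*$-dense in $K$, and $(F_n)$ represents
$\phi(K)$. In particular, $\phi(K)$ belongs to $\LB$ and has radius zero.
\end{lem}
\begin{proof}
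Each $x\in K$ has $a_n\in A_n$ with $d(a_n,x)\to0$, so density follows from
Lemma~\ref{sym}.

If $F\prec F_n$, then $F\prec K$. Conversely, let $F\prec K$. The open sets
$\bigcup_{(x,r)\in F}N_{r-1/n}(x)$ increase with $n$ and cover $K$. So one of
them contains $K$, and $F\prec_UF_n$ for large $n$. For $(x,r)\in F$, the ball
$N_r(x)$ meets $K$, and hence contains some $a\in A$. Then
$(x,r)\prec(a,\frac1n)\in F_n$ for large $n$. Thus also $F\prec_LF_n$ for large
$n$.
\end{proof}

\begin{thm}\label{vietoris}
The map $\phi:(\K,\tau_V)\to P$ is a topological embedding. Moreover,
$\phi(K)\subseteq\phi(L)$ holds exactly when $K$ is below $L$ in the
specialization order, and this implies $L\subseteq K$.
\end{thm}
\begin{proof}
By the definition of $\prec$, the preimage of $\U_F$ is the Vietoris open set
\[
\langle F\rangle=\{K:F\prec K\}
=\Box\Big(\bigcup_{(x,r)\in F}N_r(x)\Big)\cap\bigcap_{(x,r)\in F}\Diamond N_r(x).
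\]
These sets form a base of $\tau_V$. Indeed, let $K$ lie in
$\mathcal V=\Box U\cap\Diamond V_1\cap\dots\cap\Diamond V_k$. Cover $K$ by
finitely many balls centred in $K$ and contained in $U$. For each $i$, add a
ball centred in $K$ and contained in $U\cap V_i$. The resulting set $F$
satisfies $K\in\langle F\rangle\subseteq\mathcal V$.

So $\tau_V$ is the topology induced by $\phi$, and $\phi(K)\subseteq\phi(L)$
says that every neighbourhood of $K$ contains $L$. Using the neighbourhoods
$\Box(X\setminus\{y\})$ with $y\notin K$, we get $L\subseteq K$. In particular,
$\phi$ is injective.
\end{proof}

The next theorem comes down to a known comparison of topologies \cite{RR},
whose proof we include.

\begin{thm}\label{hausdorff}
If all compact subsets of $X$ are $d^{-1}$-precompact, then
$\phi:(\K,H_d)\to P$ is a topological embedding.
\end{thm}
\begin{proof}
We show that $H_d$ induces $\tau_V$. Let $(F_n)$ be a standard representation
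of $K$. By Lemma~\ref{standard}, the sets $\langle F_n\rangle$ form a
$\tau_V$-neighbourhood base at $K$. If $H_d(K,L)<\frac1{2n}$, then
$F_n\prec K+\frac1{2n}\prec L$, so $L\in\langle F_n\rangle$.

Conversely, given $\e>0$, take a finite $E\subseteq K$ with $d(E,x)<\e$ and
$d(x,E)<\e$ for all $x\in K$. Then $K\in\langle E+\e\rangle$, and every
$L\in\langle E+\e\rangle$ satisfies $H_d(K,L)\le2\e$.
\end{proof}

Proposition~\ref{scott} and these two theorems prove (a).

\section{The quantitative structure of $\CB$}

Following \cite{RV,AP}, we equip $\B$ with the quasi-metric
\[
q((x,r),(y,s))=\max\{d(x,y),|r-s|\}+s-r.
\]
We have $q\ge d(x,y)+s-r$ always, and $q=\max\{d(x,y)+s-r,0\}$ when $r\ge s$.
Hence, for $\e>0$, the Hausdorff distance $H_q$ of finite sets has the
following properties.
\begin{enumerate}[(H1)]
\item $F\prec G$ implies $H_q(F,G)=0$.
\item $H_q(F,F+\e)\le2\e$.
\item $H_q(F,G)<\e$ implies $F+\e\prec G$. The converse holds if no radius in
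$G$ exceeds a radius in $F$.
\end{enumerate}

\begin{defi}
For $\I,\J\in P$, put $D(\I,\J)=\sup_{F\in\I}\inf_{G\in\J}H_q(F,G)$.
\end{defi}

By (H1) and the triangle inequality, $H_q(F,G)$ is monotone in $F$ and antitone
in $G$ with respect to $\prec$. So $F$ and $G$ may be restricted to
representations, and $D$ is the distance of \cite{AP}. It inherits the triangle
inequality from $H_q$, and it is finite when $d$ is bounded. From (H2) and (H3)
we obtain
\begin{equation}\label{shift}
D(\I,\I+\e)\le2\e,\qquad\qquad D(\I,\J)<\e\ \Longrightarrow\ \I+\e\subseteq\J.
\end{equation}

\begin{thm}\label{quant}
$D$ is an algebraic sequentially Yoneda-complete quasi-metric on $P$, and
$D(\I,\J)=0$ if and only if $\I\subseteq\J$.
\end{thm}
\begin{proof}
Clearly $\I\subseteq\J$ gives $D(\I,\J)=0$. Conversely, $D(\I,\J)=0$ gives
$\I=\bigcup_{\e>0}(\I+\e)\subseteq\J$ by \eqref{shift}. In particular, $D$ is a
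quasi-metric.

Monotonicity and (H2) give $D(\widehat F,\J)=\inf_{G\in\J}H_q(F,G)$. So for an
ascending sequence $(\J_n)$ with union $\J$, and for all $\M,\widehat F\in P$,
\begin{equation}\label{limits}
D(\J,\M)=\lim_nD(\J_n,\M),\qquad D(\widehat F,\J)=\lim_nD(\widehat F,\J_n).
\end{equation}
Indeed, a supremum or infimum over a union can be taken piece by piece.

Now let $(\I_n)$ be Cauchy. By the triangle inequality, each of the sequences
$D(\I_n,\M)$ and $D(\widehat F,\I_n)$ has $\limsup\le\liminf$, and so converges
in $[0,\infty]$. To compute the limits, we may pass to a subsequence with
$D(\I_n,\I_{n+1})<2^{-n-1}$. By \eqref{shift}, the ideals $\J_n=\I_n+2^{-n}$
ascend, and $D^*(\I_n,\J_n)\to0$. Let $\J$ be their union. Then \eqref{limits}
holds with $\I_n$ in place of $\J_n$. Its first equation says that $\J$ is the
Yoneda limit of $(\I_n)$, and its second that $\widehat F$ is finite.

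Finally, if $(F_n)$ represents $\I$, then \eqref{limits} shows that $\I$ is the
Yoneda limit of the ascending, hence Cauchy, sequence of finite elements
$\widehat{F_n}$.
\end{proof}

\begin{thm}\label{isometry}
$D(\phi(K),\phi(L))=H_d(K,L)$ for all $K,L\in\K$.
\end{thm}
\begin{proof}
Let $F_n=A_n+\frac1n$ and $G_m$ be standard representations of $K$ and $L$.

Suppose $H_d(K,L)<\e$. Then $F_n+\e\prec K+\e\prec L$. By Lemma~\ref{standard},
$F_n+\e\prec G_m$ for some $m\ge n$, and so $H_q(F_n,G_m)<\e$ by (H3). Hence
$D(\phi(K),\phi(L))\le\e$.

Suppose $D(\phi(K),\phi(L))<\e$. By \eqref{shift}, $F_n+\e\prec L$ for all $n$.
Thus $d(K,y)<\e+\frac1n$ for $y\in L$, and $d(a,L)<\e+\frac1n$ for $a\in A_n$.
Let $n\to\infty$. Since $\bigcup_nA_n$ is $d^*$-dense in $K$, we get
$H_d(K,L)\le\e$.
\end{proof}

This proves (b). It also shows that $\tau_V$ and $H_d$ have the same
specialization order, so that $\Max\K$ is unambiguous.

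\section{Maximal elements vs.\ compact sets}

In this section we prove (c), refute (d), and then repair it. A \emph{path} of
a chain $(F_n)$ is a sequence $p_1\prec p_2\prec\cdots$ with
$p_n=(x_n,r_n)\in F_n$. Every member of every $F_n$ lies on a path, since it
can be extended forwards by $\prec_L$ and backwards by $\prec_U$. If the chain
represents an ideal of radius zero, then the centres of a path form a Cauchy
sequence, because $d(x_n,x_m)<r_n$ for $m>n$.

\begin{lem}\label{paths}
Let $(F_n)$ represent an ideal $\I$ of radius zero. If the centres of each path
$p$ converge for $d^*$ to a point $\ell(p)$, then $\I=\phi(K)$ for some
$K\in\K$.
\end{lem}
\begin{proof}
The set $T$ of paths is closed in the product $\prod_nF_n$ of finite discrete
spaces, and so is compact. For a path $p$ we have $d(x_n,\ell(p))\le r_n$, and
$d(y,x_n)+r_n\to d(y,\ell(p))$ for every $y$. Hence, for every formal ball $c$,
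\begin{equation}\label{key}
c\prec\ell(p)\iff c\prec p_n\text{ for some }n.
\end{equation}
The right side is an open condition on $p$. So $\ell:T\to X$ is continuous, and
$K=\ell(T)$ is compact.

By \eqref{key}, $p_n\prec\ell(p)$ for all $p$ and $n$. Therefore $F_n\prec K$,
and $\I\subseteq\phi(K)$. Conversely, let $F\prec K$. By \eqref{key},
$F\prec_LF_n$ for large $n$. Also by \eqref{key}, the open sets
$\{p:c\prec p_n\text{ for some }c\in F\}$, which increase with $n$, cover $T$.
So one of them equals $T$, and $F\prec_UF_n$ for large $n$. Thus $F\in\I$.
\end{proof}

\begin{thm}\label{image}\leavevmode
\begin{enumerate}[(1)]
\item If $X$ is sequentially Yoneda-complete, then $\phi(\K)$ is an upper set
of $\CB$. Consequently, $\phi(K)$ is maximal if and only if $K$ is.
\item $\phi(\K)$ is the set of all ideals of radius zero if and only if $X$ is
Smyth-complete.
\end{enumerate}
\end{thm}
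\begin{proof}
(1) Let $\phi(K)\subseteq\I$, so that $\I$ has radius zero. Take a path
$(x_n,r_n)$ of a representation $(G_n)$ of $\I$, and let $x$ be the Yoneda
limit of $(x_n)$. Each term $A_k+\frac1k$ of a standard representation of $K$
is $\prec G_n$ for large $n$. Hence there are $a_n\in K$ with
$d(a_n,x_n)\to0$. Since $d(x_n,x)\to0$, we have $d(a_n,x)\to0$, and
Lemma~\ref{sym} gives $d(x,a_n)\to0$. So $d(x,x_n)\to0$ as well, and
Lemma~\ref{paths} puts $\I$ in the image of $\phi$. The consequence follows
because $\phi$ is an order embedding, by Theorem~\ref{vietoris}.

(2) For Smyth-complete $X$, apply Lemmas~\ref{standard} and~\ref{paths}.
Conversely, a Cauchy sequence converges for $d^*$ as soon as a subsequence
does. So it suffices to consider $(x_n)$ with $d(x_n,x_{n+1})<2^{-n-1}$. The
singletons $F_n=\{(x_n,2^{-n})\}$ form a chain, which by hypothesis represents
some $\phi(K)$. Take $x\in K$. Then $d(x_n,x)<2^{-n}$. For each $\e>0$, the set
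$F_1\cup\{(x,\e)\}$ is $\prec K$, and hence $\prec F_n$ for large $n$. So
$d(x,x_n)\to0$.
\end{proof}

Part (1) proves (c). The first example below refutes (d), for a space which is
bounded, metric and complete.

\begin{exa}\label{discrete}
Let $X=\{0,1,2,\dots\}$, with $d(x,y)=1$ for $x\ne y$, and put
\[
F_n=\{(0,1+\tfrac1n)\}\cup\{(k,\tfrac1n):k\le n\}\qquad(n\ge1).
\]
The ball $(0,1+\frac1n)$ is $\prec$ every member of $F_{n+1}$, and
$(k,\frac1n)\prec(k,\frac1{n+1})$. So $(F_n)$ is a chain. Its ideal $\I$ has
radius $1$, and is therefore not of the form $\phi(K)$.

Nevertheless, $\I$ is maximal. Let $\I\subseteq\J$. It is enough to show that
every $G\in\J$ with $F_1\prec G$ belongs to $\I$. Choose $k\ge1$ which is not
the centre of a ball of $G$, and $G'\in\J$ with $G\prec G'$ and $F_k\prec G'$.
The set $G'$ contains a ball $\succ(k,\frac1k)$, whose centre must be $k$. So
$G$ contains a ball $(y,s)$ with $s>d(y,k)=1$. This ball is $\succ$ a member of
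$F_1$, which can only be $(0,2)$. Hence $d(0,y)<2-s<1$, and $y=0$. For large
$n$, the ball $(0,s)$ is $\prec$ every member of $F_n$. Also, each $(z,t)\in G$
has $t>0$, so $(z,t)\prec(z,\frac1n)\in F_n$ for large $n$. Thus $G\prec F_n$
for large $n$, as required.
\end{exa}

The second example refutes \cite[Theorem 3.12]{AP}. It shows that, under
Yoneda-completeness alone, no choice of a dcpo can save the theorem.

\begin{exa}\label{sorgenfrey}
Let $X=\mathbb R$, with $d(x,y)=\min\{y-x,1\}$ for $x\le y$ and $d(x,y)=1$
otherwise. This is the Sorgenfrey line. A Cauchy sequence is bounded and
eventually nondecreasing, and its ordinary limit is its Yoneda limit. So $X$ is
sequentially Yoneda-complete. It is Hausdorff, so every point of $\K$ is
maximal. Each $K\in\K$ is compact in the usual topology, and so has a maximum.
Put
\[
\mathcal O_n=\{K:K\text{ meets the interval }(\max K-\tfrac1n,\ \max K)\}.
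\]
Let $K\in\K$ and $m=\max K$. If $x\in K\cap(m-\frac1n,m)$, then the
neighbourhood
$\Box(-\infty,x+\frac1n)\cap\Diamond[x,m)\cap\Diamond[m,\infty)$ of $K$ lies in
$\mathcal O_n$. So $\mathcal O_n$ is open. It is dense, since
$K\cup\{m+\delta\}\to K$ as $\delta\downarrow0$. Finally, the open cover of $K$
by $[m,\infty)$ and the sets $(-\infty,m-\frac1n)$ has a finite subcover. Hence
$\bigcap_n\mathcal O_n=\emptyset$.

Suppose that $(\K,\tau_V)$ is the maximal point space of a continuous dcpo. We
repeat the usual Baire argument (cf.\ \cite{Mar2}). Let $U_n$ be Scott open
with trace $\mathcal O_n$. By density and continuity, choose recursively
$p_1\ll p_2\ll\cdots$ such that $p_n\in U_n$ and $p_n$ is way below some
maximal element. A maximal element above $\sup_np_n$ then lies in every
$\mathcal O_n$, a contradiction. So $(\K,\tau_V)$ has no computational model.
\end{exa}

Example~\ref{discrete} depends on mixing different radii, and
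Example~\ref{sorgenfrey} on the failure of Smyth-completeness. Removing these
two obstacles gives the corrected theorem.

\begin{thm}\label{main}
Let $(X,d)$ be a Smyth-complete $T_1$ quasi-metric space. Then $\LB$ is a
continuous dcpo, and the following hold.
\begin{enumerate}[(1)]
\item $(\LB,\phi)$ is a computational model for $(\K,\tau_V)$.
\item If all compact subsets of $X$ are $d^{-1}$-precompact, it is also a
computational model for $(\K,H_d)$.
\item $(\LB,D,\phi)$ is a quantitative computational model for $(\K,H_d)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\I\in\LB$ have radius $r$. Subtracting $r$ from all radii in a level
representation gives a chain whose ideal has radius zero. By
Theorem~\ref{image}(2),
\begin{equation}\label{form}
\I=\phi(K)+r\subseteq\phi(K)\quad\text{for some }K\in\K.
\end{equation}
So $\phi$ is an order embedding with cofinal image, and therefore
$\phi(\Max\K)=\Max\LB$. Together with sections 2--4, this proves (1)--(3) for
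$\omega$-computational models.

It remains to pass from sequences to directed sets. We claim that $\LB$
contains no strictly ascending sequence $(\I_\alpha)_{\alpha<\omega_1}$. The
radii of such a sequence would be eventually constant, so by \eqref{form} we
may assume that $\I_\alpha=\phi(K_\alpha)+r$. By Theorem~\ref{vietoris}, the
sets $K_\alpha$ strictly decrease. By Lemmas~\ref{sym} and~\ref{standard}, they
are closed subsets of the separable metric space $(K_0,d^*)$. This is
impossible.

Now let $\mathcal D\subseteq\LB$ be directed, and let $\mathcal E$ be the set
of unions of ascending sequences in $\mathcal D$. Every countable subset of
$\mathcal E$ has an upper bound in $\mathcal E$. If $\mathcal E$ had no
greatest element, such bounds could be chosen strict, and recursion would
contradict the claim. So $\mathcal E$ has a greatest element, which must be
$\bigcup\mathcal D$. Thus every directed set has a supremum, and shares it with
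one of its ascending sequences. Hence $\LB$ is a dcpo, and its sequential
way-below relation and Scott topology are the usual ones.
\end{proof}

\section{Future Work}

Two questions remain. The first is to characterize the spaces for which (d)
holds in $\CB$ itself. Example~\ref{discrete} shows that completeness alone
does not ensure it. The second is to decide which sequentially Yoneda-complete
$T_1$ spaces have a hyperspace with a computational model. By
Theorem~\ref{main} the Smyth-complete ones do, and by
Example~\ref{sorgenfrey} some others do not.

\end{document}
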